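\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{How much law is there behind Boltzmann's law? \\ \small{~\\ Sharp bounds on the collision rule in Ulam's model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ulam's model of random collisions has been used as an argument against Wheeler's ``law without law'': its equilibrium is Boltzmann's distribution only if the energy of a pair is split uniformly. This statement is silent about a gas that obeys Boltzmann's law with a finite accuracy $\varepsilon$. We prove its quantitative form, with sharp constants. If $\varepsilon$ is measured in total variation, the largest possible Kolmogorov distance between the collision rule and the uniform one is asymptotic to $\pi/[2\log(1/\varepsilon)]$. The least possible Shannon entropy of the rule is $\log\log(1/\varepsilon)+\log(2/\pi)+o(1)$, and the best rule with $n$ outcomes has $\varepsilon=\exp[-\pi\sqrt n+O(\log n)]$. The first two problems are also solved for the relative entropy. It follows that $M$ independent measurements of the energy can miss a deviation of the rule as large as $[\pi^2/(2\sqrt3)+o(1)]/\log M$, and no larger. All the results extend to every Gamma equilibrium, hence to the Maxwellian energy distribution in any dimension.
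\end{abstract}

\maketitle

\section{Introduction}

In 1983 Wheeler \cite{wheeler} suggested that some laws of Physics may need no detailed mechanism, and may arise from disorder together with a regulating principle. His first example was Boltzmann's distribution, which molecules seem to reach just by sharing their energy at random.

Caprara and Vulpiani \cite{cv} tested this idea on a model due to Ulam \cite{ulam}, where two colliding particles receive the fractions $X$ and $1-X$ of their total energy. Blackwell and Mauldin \cite{bm} had proved that such a gas relaxes to an equilibrium, which is Boltzmann's when $X$ is uniform. From this theorem, and from simulations with several other distributions of $X$, Ref.\,[\onlinecite{cv}] concluded that disorder is not sufficient and that one particular rule is required.

Much is now known about the direct problem, in which the rule is given. Its equilibrium is a fixed point of a smoothing transformation \cite{dl,mt}, and Beta rules produce Gamma equilibria \cite{bt}. There are $H$-theorems \cite{apenko,lucente}, estimates on entropy dissipation and propagation of chaos \cite{cjm}, and sharp mixing times \cite{cqs}. The objection to Wheeler, however, concerns the inverse problem: what does the equilibrium tell us about the rule? Here we are aware only of the exact uniqueness statement recalled in Sec.\,II. Since no physical law is verified exactly, three questions arise:
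\\
(A) If Boltzmann's law holds with accuracy $\varepsilon$, how wrong can the rule be?
\\
(B) How much randomness per collision does this accuracy require?
\\
(C) What accuracy is possible if a collision has only $n$ outcomes?

We answer each of them with matching upper and lower bounds.

Our tools come from other fields. Recovering the rule resembles a deconvolution with very smooth noise, where logarithmic rates are familiar \cite{fan,bg}; here, though, the ``noise'' is the equilibrium itself and depends on the unknown. Bounding a distribution function by extremal entire functions is the method of Beurling and Selberg \cite{vaaler}. Errors exponentially small in $\sqrt n$, and their lower bounds by Blaschke products, are classical in rational approximation and in quadrature for Hardy spaces \cite{newman,andersson,sugihara,goda}. Nodes whose density tapers off towards a singularity are also known \cite{tos,tnw}, and related approximations by finite mixtures appear in Refs.\,[\onlinecite{mwy,line}]. What we add is the identification of the complex domains which govern Ulam's nonlinear problem, and the sharp answers that follow from it.

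In Sec.\,II we define the model and state the results. In Sec.\,III we prove the bounds obeyed by every rule, and in Sec.\,IV we build rules that attain them. In Sec.\,V we discuss finite samples and maximum entropy. Sec.\,VI contains some final remarks.

\section{Ulam's model and Boltzmann's law}

\subsection{Rules and equilibria}

Since the two partners of a collision are labelled at random, only the symmetrized distribution of $X$ matters. We therefore call {\em rule} a probability measure $\mu$ on $[0,1]$ invariant under $x\mapsto1-x$. We exclude the one concentrated on $\{0,1\}$, so that
\[
\kappa_\mu\equiv2\int x^2\,\dd\mu(x)<1 .
\]
Let $*$ denote convolution, and let $\mu\odot\Theta$ be the image of $\mu\otimes\Theta$ under $(x,E)\mapsto xE$. For infinitely many particles, a round of collisions changes the energy distribution $\nu$ into
\begin{equation}
T_\mu\nu=\mu\odot(\nu*\nu),
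\end{equation}
the law of $X(E_1+E_2)$ with independent $X,E_1,E_2$. If the pairs collide one at a time one has instead $\partial_t\nu=T_\mu\nu-\nu$, with the same equilibria \cite{bt}.

Let $(E_i,E_i')$, $i=1,2$, be independent copies of a coupling of two laws with the same mean. The mean square of $X(E_1+E_2)-X(E_1'+E_2')$ is $\kappa_\mu\langle(E_1-E_1')^2\rangle$. Hence, as is well known \cite{rosler}, $T_\mu$ contracts the quadratic Wasserstein distance. Among the laws with a given mean and finite variance it has a unique fixed point $\nu_\mu$, which attracts all the others.

We fix $a>0$ and choose the unit of energy so that the mean is $a$. Let $\gamma_s$ be the law with density $E^{s-1}\ee^{-E}/\Gamma(s)$, let $\gamma=\gamma_a$, and let $\beta$ be the rule with density
\[
b(x)=\frac{\Gamma(2a)}{\Gamma(a)^2}\,[x(1-x)]^{a-1}.
\]
Since $\gamma*\gamma=\gamma_{2a}$ and $\beta\odot\gamma_{2a}=\gamma$, one has $\nu_\beta=\gamma$ \cite{bt}. For $a=1$ these are the uniform rule and the Boltzmann law of Ref.\,[\onlinecite{cv}]. For integer $2a$, $\gamma$ is the Maxwellian energy distribution in $2a$ dimensions.

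The exact converse is elementary. If $\nu_\mu=\gamma$, each moment of $\mu$ is the ratio of the corresponding moments of $\gamma$ and $\gamma_{2a}$, so that $\mu=\beta$.

\subsection{Two ways to measure an error}

For a signed measure $\Delta$, let $\|\Delta\|$ be its total variation norm, and $\|\Delta\|_\gamma$ the norm of $\dd\Delta/\dd\gamma$ in $L^2(\gamma)$ (infinite if there is no density). The error $d(\nu,\gamma)$ can be chosen from two classes.
\\
$\bullet$ Class I: the Kolmogorov distance $d_K$, i.e., the supremum of the difference between the distribution functions, and $d_V=\frac12\|\nu-\gamma\|$.
\\
$\bullet$ Class II: the Hellinger distance, $d_H^2=\int(\sqrt{\dd\nu}-\sqrt{\dd\gamma})^2$, the square root $d_S$ of the relative entropy $\int\log(\dd\nu/\dd\gamma)\,\dd\nu$, and $d_\chi=\|\nu-\gamma\|_\gamma$.

Since $d_K\le d_V$ and $d_H\le d_S\le d_\chi$, it suffices to prove the general bounds for $d_K$ and $d_H$, and to build examples for $d_V$ and $d_\chi$. The answers involve the function
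\begin{equation}
q(x)=b(x)\,\ell(x),\quad
\ell(x)=\begin{cases}\dfrac{\sin\pi x}{\pi}&\text{(I)},\\[3mm]
\dfrac{x(1-x)}{\sqrt{1-x+x^2}}&\text{(II)}.\end{cases}
\label{q}
\end{equation}
The Shannon entropy of a purely atomic rule is $\mathcal H(\mu)=-\sum_x\mu(\{x\})\log\mu(\{x\})$. For any other rule we set $\mathcal H=\infty$.

\medskip\noindent
{\bf Theorem.} {\em Let $d$ belong to either class. Call a rule $\varepsilon$-admissible if $d(\nu_\mu,\gamma)\le\varepsilon$, and let $L=\log(1/\varepsilon)\to\infty$.

(A) The supremum $\omega(\varepsilon)$ of $d_K(\mu,\beta)$ over the $\varepsilon$-admissible rules is
\begin{equation}
\omega(\varepsilon)=\frac{\pi^2q(1/2)}{2L}+O\!\left(\frac{\log L}{L^2}\right).
\label{A}
\end{equation}

(B) The infimum of $\mathcal H(\mu)$ over the $\varepsilon$-admissible rules is
\begin{equation}
\log L-\int_0^1b(x)\log[\pi^2q(x)]\,\dd x+o(1).
\label{B}
\end{equation}

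(C) For $d$ in class I, the infimum of $d(\nu_\mu,\gamma)$ over the rules supported on at most $n$ points is, as $n\to\infty$,}
\begin{equation}
\exp\left[-\pi\sqrt{an}+O(\log n)\right].
\label{C}
\end{equation}

For $a=1$ the leading term of Eq.\,(\ref{A}) is $\pi/(2L)$ in class I and $\pi^2/(4\sqrt3L)$ in class II. In class I, Eq.\,(\ref{B}) then becomes $\log(2L/\pi)+o(1)$.

From now on $C$ denotes positive constants which depend only on $a$ and may change from line to line. We always take $L$ large, so that constant factors can be absorbed in $L^C$.

\subsection{A strip and a lens}

Set $c=0$ in class I and $c=\frac12$ in class II, and consider the complex domain
\[
\Omega=\left\{z:\ \re\frac1z>c,\ \ \re\frac1{1-z}>c\right\}.
\]
In class I this is the strip $0<\re z<1$. In class II it is the lens $|z|<1$, $|z-1|<1$, with corners at $\ee^{\pm i\pi/3}$. The function
\[
y(z)=\frac12+\frac3\pi\arctan\frac{2z-1}{\sqrt3}
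\]
maps the lens conformally onto the strip; in class I we put $y(z)=z$. In both cases
\begin{equation}
w(z)=\log\tan\frac{\pi y(z)}2
\end{equation}
maps $\Omega$ conformally onto $\Sigma=\{|\im w|<\pi/2\}$, and $(0,1)$ onto the real line. It satisfies $w(1-z)=-w(z)$, and is continuous on $\overline\Omega\setminus\{0,1\}$. We write $z(w)$ for its inverse, and $w=u+iv$.

Differentiation gives $1/w'(x)=\ell(x)$ on $(0,1)$. Thus, in the variable $u=w(x)$, the rule $\beta$ has the even, uniformly continuous density
\[
p(u)=b(z(u))\,z'(u)=q(z(u)).
\]
The ratio $\ell(x)/[x(1-x)]$ is bounded away from zero and is largest at $x=\frac12$; in class I this is the inequality $\sin\pi x\le4x(1-x)$. Moreover $z(u)[1-z(u)]$ is comparable to $\ee^{-|u|}$. Therefore
\begin{equation}
p(u)\le p(0)=q(\tfrac12),\qquad
C^{-1}\le p(u)\,\ee^{a|u|}\le C .
\label{p}
\end{equation}

\section{What the equilibrium remembers}

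\subsection{A bridge from energies to collisions}

Put $\sigma=\mu-\beta$. The effect of one round of collisions on $\gamma$ is
\begin{equation}
R=T_\mu\gamma-\gamma=\sigma\odot\gamma_{2a}.
\end{equation}
We first show that an admissible rule gives almost the right average to every function which is bounded and analytic in $\Omega$.

\medskip\noindent
{\bf Lemma 1.} {\em Let $\Psi$ be analytic in $\Sigma$ and continuous in $\overline\Sigma$. Let $F(x)=\Psi(w(x))$ for $0<x<1$, with $F(0)$ and $F(1)$ chosen freely. Suppose that $|\Psi|$, $|F(0)|$ and $|F(1)|$ are at most $A$. There is $C_0>0$, depending only on $a$, such that for small $\varepsilon$ every $\varepsilon$-admissible rule satisfies}
\begin{equation}
\left|\int F\,\dd\sigma\right|\le A\,L^{C_0}\varepsilon .
\label{bridge}
\end{equation}

{\em Proof. First step: the Laplace transform.} Let $d$ be $d_K$ or $d_H$. Neither metric increases when we add, or multiply by, an independent nonnegative variable. Hence $d(T_\mu\gamma,T_\mu\nu_\mu)\le2\varepsilon$, and so $d(T_\mu\gamma,\gamma)\le3\varepsilon$. The functions
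\[
r_s(\lambda)=\int(1+\lambda x)^{-s}\,\dd\sigma(x)
\]
are analytic outside $(-\infty,-1]$, and $r_{2a}(\lambda)=\int\ee^{-\lambda E}\dd R(E)$ for $\re\lambda>-1$. In class I, an integration by parts gives
\begin{equation}
|r_{2a}(\lambda)|\le3\varepsilon\,|\lambda|/\re\lambda,\qquad\re\lambda>0 .
\label{lapI}
\end{equation}
In class II, for $\re\lambda>-\frac12$, the Cauchy--Schwarz inequality gives
\begin{eqnarray}
|r_{2a}(\lambda)|&\le&3\varepsilon\left[2\int\ee^{-2E\,\re\lambda}\,\dd(T_\mu\gamma+\gamma)\right]^{1/2}\nonumber\\
&\le&6\varepsilon\max\{1,(1+2\,\re\lambda)^{-a}\},
\label{lapII}
\end{eqnarray}
because $T_\mu\gamma$ and $\gamma$ are stochastically smaller than $\gamma_{2a}$.

{\em Second step: changing the exponent.} Let $\eta=1/L$. Put $\lambda_0=0$ in class I and $\lambda_0=-\frac12+\eta$ in class II. The closed sector
\[
S=\{\lambda:\ |\arg(\lambda-\lambda_0)|\le\pi/2-\eta\}
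\]
is convex and contains $0$. In $S$ one has $\re\lambda+c\ge\eta|\lambda|/2$, and in class II also $\re\lambda+c\ge\eta$. For $\lambda\in S\setminus\{0\}$, Eqs.\,(\ref{lapI}) and (\ref{lapII}) then give $|r_{2a}|\le L^C\varepsilon$ on the disc with center $\lambda$ and radius $(\re\lambda+c)/2$. By Cauchy's estimate, $|\lambda r_{2a}'(\lambda)|\le L^C\varepsilon$. We now use the identities
\begin{eqnarray*}
r_{s+1}(\lambda)&=&r_s(\lambda)+\lambda r_s'(\lambda)/s,\\
r_1(\lambda)&=&s\int_0^1(1-t)^{s-1}r_{s+1}(\lambda t)\,\dd t .
\end{eqnarray*}
The second one follows by differentiating $[(1-t)/(1+\lambda xt)]^s$ with respect to $t$. With $s=2a$ they show that $|r_1|\le L^C\varepsilon$ in $S$.

{\em Third step: opening the sector.} For $|\arg(\lambda-\lambda_0)|\le3\pi/4$ we have $|1+\lambda x|\ge(1+\lambda_0x)/\sqrt2$, so that $|r_1|\le6$. We apply Hadamard's three-lines theorem in the variable $\log(\lambda-\lambda_0)$, between the angles $\pi/2-\eta$ and $3\pi/4$, and likewise below the real axis. Enlarging the angle of $S$ by $3\eta$ costs at most a factor $(6/\varepsilon)^{12\eta/\pi}\le C$. Thus
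\begin{equation}
|r_1(\lambda)|\le L^C\varepsilon\quad\text{for}\quad|\arg(\lambda-\lambda_0)|\le\frac\pi2+2\eta .
\label{r1}
\end{equation}
Consider the Cauchy transform
\[
G(z)=\int\frac{\dd\sigma(x)}{z-x}=\frac{r_1(-1/z)}{z},
\]
and let $z\ne0$ lie on the half of $\partial\Omega$ through the origin. Then $\lambda=-1/z$ has $\re\lambda=-c$, and in class II $|\im\lambda|\ge\sqrt3/2$. So Eq.\,(\ref{r1}) applies, and $|G(z)|\le L^C\varepsilon/|z|$. The symmetry of the rule gives $G(1-z)=-G(z)$, which controls the other half of $\partial\Omega$.

{\em Fourth step: Cauchy's formula.} Let $j=\frac12\min\{a,1\}$ and $\rho=\varepsilon^{1/j}$, and introduce the cutoff
\[
\tau(z)=\frac z{z+\rho}\cdot\frac{1-z}{1-z+\rho}.
\]
In $\overline\Omega$ it satisfies $|\tau|\le\min\{1,|z|/\rho,|1-z|/\rho\}$. Let $\mathcal C$ be the boundary of $\Omega\cap\{|\im z|<1/\varepsilon\}$. It meets $[0,1]$ at right angles, so $\tau(z)/(z-x)$ is bounded for $z\in\mathcal C$ and $x\in[0,1]$. Cauchy's formula and Fubini's theorem yield
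\[
\int F\tau\,\dd\sigma=\frac1{2\pi i}\oint_{\mathcal C}\Psi(w(z))\,\tau(z)\,G(z)\,\dd z .
\]
The part of $\mathcal C$ on $\partial\Omega$ contributes at most $AL^C\varepsilon\,[1+\log(1/\rho\varepsilon)]$, and the last factor is $O(L)$. In class I there are also two horizontal segments of unit length, where $|G|\le2\varepsilon$.

Finally, $0\le1-\tau(x)\le\rho/(x+\rho)+\rho/(1-x+\rho)$. By symmetry,
\[
\int(1-\tau)\,\dd(\mu+\beta)\le2r_1(1/\rho)+4\int\frac{\rho\,\dd\beta(x)}{x+\rho}.
\]
The last integral is at most $\rho^j\int x^{-j}\dd\beta\le C\varepsilon$. By Eq.\,(\ref{r1}), $|\int F(1-\tau)\,\dd\sigma|\le AL^C\varepsilon$, and the lemma follows. $\square$

\subsection{Three test functions}

Each part of the Theorem corresponds to a choice of $\Psi$. We need two classical facts.
\\
(i) An entire function of exponential type $t$, with modulus at most $A$ on the real axis, has modulus at most $A\,\ee^{t|\im w|}$ everywhere \cite{boas}.
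\\
(ii) Beurling's function $B$ is entire, of exponential type $2\pi$, and real and bounded on the real axis. It satisfies $B(u)\ge\mathrm{sgn}\,u$ and $\int[B(u)-\mathrm{sgn}\,u]\,\dd u=1$ \cite{vaaler}.

Define $\Lambda$ by
\[
\pi^2\Lambda=L-(C_0+2)\log L .
\]
If $\Psi$ has type $2\pi\Lambda$ and is bounded by $C$ on the real axis, (i) allows us to take $A=C\ee^{\pi^2\Lambda}$. The right side of Eq.\,(\ref{bridge}) is then $C/L^2$.

{\em The distance from the Beta rule.} Fix $x_0\in(0,1)$ and $u_0=w(x_0)$. Take
\[
\Psi(w)=\tfrac12\left[1+B(\Lambda(w-u_0))\right],
\]
with $F(0)=0$ and $F(1)=1$. Then $F$ majorizes the indicator of $[x_0,1]$, and Eq.\,(\ref{p}) gives
\[
\mu([x_0,1])-\beta([x_0,1])\le\frac{p(0)}{2\Lambda}+\frac C{L^2}.
\]
By symmetry the same holds for $[0,x_0]$. These two inequalities bound $d_K(\mu,\beta)$, and prove the upper bound in Eq.\,(\ref{A}). In particular, $\varepsilon$-admissible rules converge weakly to $\beta$ as $\varepsilon\to0$.

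{\em The entropy.} Now take Fej\'er's kernel
\[
\Psi(w)=\left[\frac{\sin\pi\Lambda(w-u_0)}{\pi\Lambda(w-u_0)}\right]^2,
\]
with $F(0)=F(1)=0$. On the real axis it is nonnegative, equals $1$ at $u_0$, and has integral $1/\Lambda$. Since $p$ is bounded and uniformly continuous,
\[
\mu(\{x_0\})\le\int\Psi p\,\dd u+\frac C{L^2}=\frac{\pi^2}L\,[q(x_0)+o(1)],
\]
uniformly in $x_0$ and in the admissible $\mu$. At the end points $q$ vanishes, and Lemma 1 with $\Psi=0$ bounds their mass by $L^{C_0}\varepsilon$. So, for fixed $\theta>0$ and small $\varepsilon$,
\[
\mathcal H(\mu)\ge\log L-\int\log[\pi^2(q+\theta)]\,\dd\mu .
\]
The integrand is continuous on $[0,1]$. Letting first $\varepsilon\to0$ and then $\theta\to0$, we obtain the lower bound in Eq.\,(\ref{B}).

{\em The number of outcomes.} Let $\mu$ be supported on at most $n$ points, and let $u_k$ be the images under $w$ of those in $(0,1)$. Following the usual argument for quadratures \cite{sugihara,goda}, take
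\[
\Psi(w)=\prod_k\tanh^2\frac{w-u_k}2,
\]
with $F(0)=F(1)=0$. Here $A=1$ and $\int F\,\dd\mu=0$. We have $\int\log\tanh^2(u/2)\,\dd u=-\pi^2$. Therefore Jensen's inequality on $[-U,U]$ and Eq.\,(\ref{p}) show that, if $\mu$ is $\varepsilon$-admissible,
\[
L^{C_0}\varepsilon\ge\int_{-U}^U\Psi p\,\dd u\ge\frac UC\exp\left(-\frac{n\pi^2}{2U}-\frac{aU}2\right).
\]
For $U=\pi\sqrt{n/a}$ the exponent is $-\pi\sqrt{an}$. The inequality fails for $\varepsilon=n^{-C_0}\ee^{-\pi\sqrt{an}}$ and large $n$. This proves the lower bound in Eq.\,(\ref{C}).

\section{Boltzmann's law from a loaded die}

We now construct, for each class, one family of rules $\mu_L$ with finitely many outcomes which attains the above bounds. Until Sec.\,IV\,D, $L$ is just a large parameter. We put $\alpha=a$ in class I and $\alpha=a/2$ in class II.

\subsection{An interlude about the trapezoidal rule}

In $\Sigma$ define $\psi(w)=2\log\cosh(w/2)$ and the odd function
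\[
\Phi(w)=\frac1{\pi^2}\int_0^w[L-\alpha\psi(t)]\,\dd t .
\]
One has $|u|-2\log2\le\psi(u)\le|u|$, $\re\psi(u+iv)\le\psi(u)$ and $|\im\psi(u+iv)|\le|v|$. Consequently
\begin{equation}
\re\Phi'(u+iv)\ge\Phi'(u),\qquad|\im\Phi'|\le\alpha .
\label{phi}
\end{equation}
On the real axis $\Phi'$ decreases with $|u|$, and $\Phi'(0)=L/\pi^2$. Let $W_0>0$ solve $\Phi'(W_0)=1+\alpha$. Choose $W\in[W_0-1,W_0]$ such that $\Phi(W)=m+\frac12$, with $m$ an integer. Then $\alpha W=L+O(1)$. The nodes $w_k\in(-W,W)$ are defined by $\Phi(w_k)=k$, for $|k|\le m$. Their number is
\begin{equation}
2\Phi(W)=\frac{2LW-\alpha W^2}{\pi^2}+O(L)=\frac{L^2}{\alpha\pi^2}+O(L).
\label{count}
\end{equation}
Let $v_0=\pi/2-1/L$.

\medskip\noindent
{\bf Lemma 2.} {\em If $J$ is analytic in $\Sigma$, and $|J(u+iv)|\le A\,\ee^{-\alpha|u|}$ for $|v|\le v_0$, then}
\begin{equation}
\left|\sum_{|k|\le m}\frac{J(w_k)}{\Phi'(w_k)}-\int_{-\infty}^{\infty}J\,\dd u\right|\le CAL\,\ee^{-L}.
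\end{equation}

{\em Proof.} We adapt the residue proof for the trapezoidal rule \cite{tw}. In the rectangle $|u|\le W$, $|v|\le v_0$, Eq.\,(\ref{phi}) gives $|\im\Phi|\ge|v|\,\Phi'(u)$. So the only poles of $\pi\cot\pi\Phi$ there are the $w_k$, with residues $1/\Phi'(w_k)$. Let $\mathcal C_\pm$ be the upper and lower halves of its boundary, oriented counterclockwise. Then
\[
\sum_k\frac{J(w_k)}{\Phi'(w_k)}-\int_{-W}^W\!J\,\dd u=\sum_\pm\int_{\mathcal C_\pm}\!\frac{\cot\pi\Phi\pm i}{2i}\,J\,\dd w .
\]
On the horizontal sides $|\im\Phi|\ge1$, and
\[
2\pi|\im\Phi|\ge2\pi v_0\Phi'(u)\ge L-\alpha|u|-1 .
\]
Hence $|\cot\pi\Phi\pm i|\le C\ee^{-L+\alpha|u|}$, and these sides contribute at most $CAW\ee^{-L}$.

On the vertical sides $\Phi=\pm(m+\frac12)+\xi$, where $|\im\xi|\ge|\re\xi|$ by Eq.\,(\ref{phi}). Thus $\Phi$ stays at distance at least $1/(2\sqrt2)$ from the integers, and the cotangent is bounded. These sides, and the integral of $J$ over $|u|>W$, contribute at most $CA\ee^{-\alpha W}\le CA\ee^{-L}$. $\square$

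\subsection{One collision}

Our die is the symmetric rule
\begin{equation}
\mu_L=\frac1Z\sum_{|k|\le m}\frac{p(w_k)}{\Phi'(w_k)}\,\delta_{z(w_k)},
\label{die}
\end{equation}
where $Z$ is the normalization.

Let $g$ be analytic in $\Sigma$, real on the real axis, and with positive real part. We map $\Sigma$ onto the unit disc by $\tanh[(w-u)/2]$ and use the Harnack--Carath\'eodory inequalities. For $w=u+iv$ with $|v|\le v_0$ they give
\begin{equation}
\frac{g(u)}{4L}\le\re g(w)\le|g(w)|\le4Lg(u).
\label{harnack}
\end{equation}
On the disc of radius $1/L$ around $w$ they also give $|g'(w)|\le2L\,\re g(w)$. These bounds apply to $z(w)$, $1-z(w)$ and $1/z(w)-c$. The first two choices show that $p(w)=b(z(w))z'(w)$ obeys
\begin{equation}
|p(u+iv)|\le L^C\ee^{-a|u|},\qquad|v|\le v_0 .
\label{pc}
\end{equation}
Lemma 2 with $J=p$ then gives $|Z-1|\le L^C\ee^{-L}$.

For an observable $\varphi(E)$ we have $\int\varphi\,\dd R=\int f\,\dd\sigma$, where
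\[
f(z)=\frac{z^{-2a}}{\Gamma(2a)}\int_0^\infty\varphi(E)\,E^{2a-1}\ee^{-E/z}\,\dd E .
\]
In class I we take $|\varphi|\le1$, and in class II $\int\varphi^2\dd\gamma\le1$. Then $f$ is analytic in $\Omega$ and, using the Cauchy--Schwarz inequality in class II,
\[
|f(z)|\le C|z|^{-2a}\times\begin{cases}(\re z^{-1})^{-2a}&\text{(I)},\\ (\re z^{-1}-\frac12)^{-3a/2}&\text{(II)}.\end{cases}
\]
By Eq.\,(\ref{harnack}), for $|v|\le v_0$ the modulus of $f(z(w))$ is at most $L^C$ in class I, and $L^Cz(u)^{-a/2}$ in class II. Together with Eq.\,(\ref{pc}), this shows that $J(w)=f(z(w))\,p(w)$ satisfies Lemma 2 with $A=L^C$. Also $|\int J\,\dd u|=|\int\varphi\,\dd\gamma|\le1$, so division by $Z$ adds an error of the same order. Taking the supremum over $\varphi$, we find
\begin{equation}
\|R\|_*\le L^C\ee^{-L},
\label{one}
\end{equation}
where $\|\cdot\|_*$ stands for $\|\cdot\|$ in class I and for $\|\cdot\|_\gamma$ in class II.

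We need one more property of the die. The intervals $I_k=\{u\in[-W,W]:|\Phi(u)-k|\le\frac12\}$ have disjoint interiors. Their length is at most $1$, and at least $1/[2\Phi'(w_k)]$, because $\Phi'$ decreases with $|u|$. By Eq.\,(\ref{p}),
\begin{equation}
\mu_L(\{z(w_k)\})\le C\int_{I_k}p\,\dd u .
\label{dom}
\end{equation}
For a rule with no mass at the end points, the density of $T_\mu\gamma$ with respect to $\gamma$ is
\[
Q_\mu(E)=\frac{\Gamma(a)}{\Gamma(2a)}\,E^a\int x^{-2a}\,\ee^{-E(1-x)/x}\,\dd\mu(x).
\]
On each $I_k$, $z(u)$ and $1-z(u)$ vary by a bounded factor. Since $Q_\beta=1$, Eq.\,(\ref{dom}) implies
\begin{equation}
Q_{\mu_L}(E)\le C\,Q_\beta(E/C)\le C .
\label{Q}
\end{equation}

\subsection{Infinitely many collisions}

We must still show that the error of Eq.\,(\ref{one}) does not build up under iteration.

\medskip\noindent
{\bf Lemma 3.} {\em One has $\|T_{\mu_L}^k\gamma-\gamma\|_*\le L^C\ee^{-L}$ for all $k$, and $\|\nu_{\mu_L}-\gamma\|_*\le L^C\ee^{-L}$.}

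\medskip
{\em Proof.} For a signed measure $\Delta$ with zero mass, zero mean and finite second moment, we use Zolotarev's norm \cite{zolotarev}
\[
\zeta(\Delta)=\sup_{|\varphi''|\le1}\left|\int\varphi\,\dd\Delta\right|\le\frac12\int E^2\,\dd|\Delta| .
\]
For $\Delta=R$ we split the last integral at $E=2L$. Below this value we use $\|R\|\le\|R\|_*$. Above it we use the stochastic domination of $T_{\mu_L}\gamma$ and $\gamma$ by $\gamma_{2a}$. This gives $\zeta(R)\le L^C\ee^{-L}$. Since $\int E^2\dd R=a(2a+1)(\kappa_{\mu_L}-\kappa_\beta)$, it also follows that $\kappa_{\mu_L}\to\kappa_\beta<1$.

Let $\Delta_k=T_{\mu_L}^k\gamma-\gamma$. Then $\Delta_0=0$ and
\begin{equation}
\Delta_{k+1}=R+\mu_L\odot(2\gamma*\Delta_k+\Delta_k*\Delta_k).
\label{rec}
\end{equation}
The bracket is the convolution of $\Delta_k$ with a positive measure of mass $2$, and a dilation by $x$ multiplies $\zeta$ by $x^2$. Hence $\zeta(\Delta_{k+1})\le\zeta(R)+\kappa_{\mu_L}\zeta(\Delta_k)$, and
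\begin{equation}
\zeta(\Delta_k)\le L^C\ee^{-L}\quad\text{for all }k .
\label{weak}
\end{equation}

To pass to the strong norm, let $\|\cdot\|_{**}$ be $\|\cdot\|$ in class I and $\|\cdot\|_{\gamma_{2a}}$ in class II. We claim that, for some $K\ge1$ independent of $L$ and for every $\theta>0$,
\begin{eqnarray}
\|\mu_L\odot\Theta\|_*&\le&K\|\Theta\|_{**},\label{f1}\\
\|\Delta*\Delta\|_{**}&\le&\|\Delta\|_*^2,\label{f2}\\
\|\gamma*\Delta\|_{**}&\le&\theta\|\Delta\|_*+C_\theta\,\zeta(\Delta).\label{f3}
\end{eqnarray}

In class I the first two are immediate. For the third, approximate the density of $\gamma$ within $\theta$ in $L^1$ by a smooth function $g$ of compact support, and note that $\|g*\Delta\|\le\|g''\|_{L^1}\zeta(\Delta)$.

In class II, conditional expectations contract $L^2$ norms. This gives Eq.\,(\ref{f2}), and also $\|\mu_L\odot\Theta\|_{T_{\mu_L}\gamma}\le\|\Theta\|_{\gamma_{2a}}$, which with Eq.\,(\ref{Q}) yields Eq.\,(\ref{f1}). Next, if $\Delta=g\gamma$ then $\gamma*\Delta=(\mathcal Pg)\gamma_{2a}$, where $\mathcal Pg$ is the conditional mean of $g(E_1)$ given $E_1+E_2$. The operator $\mathcal P^\dagger\mathcal P$ sends $E^k$ to a polynomial of degree $k$ with leading coefficient $\int x^k\dd\beta$. Being self-adjoint, it is diagonal in the Laguerre basis, with these coefficients as eigenvalues. They tend to zero, so $\mathcal P$ is compact. If Eq.\,(\ref{f3}) failed, there would be $\Delta^{(i)}=g_i\gamma$ of unit norm with $\zeta(\Delta^{(i)})\to0$ and $\|\gamma*\Delta^{(i)}\|_{**}>\theta$. Testing against smooth functions of compact support shows that $g_i\to0$ weakly. Compactness then gives $\mathcal Pg_i\to0$ in norm, a contradiction.

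We now take $\theta=1/(8K)$. Eqs.\,(\ref{one}) and (\ref{rec})--(\ref{f3}) give
\[
\|\Delta_{k+1}\|_*\le D+\tfrac14\|\Delta_k\|_*+K\|\Delta_k\|_*^2,
\]
with $D=L^C\ee^{-L}$. For large $L$ we have $D\le1/(8K)$, and by induction $\|\Delta_k\|_*\le2D$. Both norms are lower semicontinuous under weak convergence, so the bound passes to $\nu_{\mu_L}-\gamma$. $\square$

\subsection{The bounds are attained}

Let again $L=\log(1/\varepsilon)$. By Lemma 3, the die with parameter $L'=L+C_1\log L$ is $\varepsilon$-admissible if the constant $C_1$ is large enough.
\\
$\bullet$ This die has an atom of mass $\pi^2p(0)/(ZL')$ at $x=\frac12$. Its Kolmogorov distance from the continuous law $\beta$ is at least half this mass. This completes the proof of (A).
\\
$\bullet$ Since $\Phi'\le L'/\pi^2$, Eq.\,(\ref{die}) gives
\[
\mathcal H(\mu_{L'})\le\log(ZL')-\int\log(\pi^2q)\,\dd\mu_{L'} .
\]
By Eq.\,(\ref{p}), $|\log p(u)|\le C(1+|u|)$, so Eq.\,(\ref{dom}) bounds $\int(\log q)^2\dd\mu_{L'}$ uniformly. As $\mu_{L'}\to\beta$ weakly, the integral converges to the one in Eq.\,(\ref{B}). This completes the proof of (B).
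\\
$\bullet$ In class I, Eq.\,(\ref{count}) shows that the die with parameter $\pi\sqrt{an}-C_2$ has at most $n$ outcomes if the constant $C_2$ is large enough. Lemma 3 then completes the proof of (C).

\section{Discussion}

\subsection{Can an experiment find the rule?}

Suppose that we measure $M$ independent energies at equilibrium, in order to decide whether the rule is $\beta$ or a given alternative $\mu$. For the best test, the two probabilities of error add up to $1-d_V(\nu_\mu^{\otimes M},\gamma^{\otimes M})$. Fix $\theta\in(0,1)$, and call $\mu$ {\em undetectable} if this distance is at most $\theta$.

\medskip\noindent
{\bf Corollary.} {\em For fixed $\theta$ and $M\to\infty$, the supremum of $d_K(\mu,\beta)$ over the undetectable rules is}
\begin{equation}
\frac{\pi^2\,b(1/2)}{2\sqrt3\,\log M}+O\!\left(\frac{\log\log M}{\log^2M}\right).
\end{equation}

{\em Proof.} Let $h=d_H(\nu_\mu,\gamma)$. The Hellinger affinity of the product measures is $(1-h^2/2)^M$, and the standard comparison with total variation gives
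\[
1-\ee^{-Mh^2/2}\le d_V(\nu_\mu^{\otimes M},\gamma^{\otimes M})\le h\sqrt M .
\]
Thus $Mh^2\le\theta^2$ is sufficient for $\mu$ to be undetectable, and $Mh^2\le-2\log(1-\theta)$ is necessary. We apply Eq.\,(\ref{A}) in class II, with $L=\frac12\log M+O(1)$ and $\ell(\frac12)=1/(2\sqrt3)$. $\square$

\medskip
The leading term does not depend on $\theta$, so the threshold is sharp. To halve it, one has to square the number of measurements.

There is no conflict with the clearly different curves found in Ref.\,[\onlinecite{cv}]. The second moment of $\nu_\mu$ is $a^2\kappa_\mu/(1-\kappa_\mu)$, and the nonuniform rules used there already have the wrong $\kappa_\mu$. The equilibrium is sensitive to such coarse features of the rule. What it loses is the structure on scales finer than $\pi^2\ell(x)/L$, which is the asymptotic spacing of the outcomes of our die.

\subsection{About entropy and information}

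For $a=1$, and at equal mean energy, $d_S^2$ is the amount $\delta\mathcal S$ by which the entropy of the energy distribution falls short of its maximum. Eq.\,(\ref{A}) then says how much the maximum entropy property reveals about the dynamics. It places the rule within $[\pi^2/(2\sqrt3)+o(1)]/\log(1/\delta\mathcal S)$ of the uniform one, and no closer.

Eq.\,(\ref{B}) counts the bits that the collisions have to supply. Asymptotically, one more bit per collision doubles the number of correct digits of Boltzmann's law.

We have counted $x$ and $1-x$ as distinct outcomes. One may prefer to count the values of $X$ before symmetrization. A variable with $n$ values gives a rule with at most $2n$ points, and every rule with $2n-1$ points arises in this way. The optimal error in Eq.\,(\ref{C}) then becomes $\exp[-\pi\sqrt{2an}+O(\log n)]$.

\section{Final Remarks}

The conclusion of Caprara and Vulpiani survives the passage to finite accuracy: in Ulam's model, an equilibrium which tends to Boltzmann's forces the rule to tend to the uniform one. The constraint, however, is only logarithmic, and Eq.\,(\ref{A}) gives its exact strength. In total variation it disappears, since every die is singular with respect to the uniform rule. A die with about $\pi^{-2}\log^2(1/\varepsilon)$ outcomes reproduces Boltzmann's law within $\varepsilon$, and keeps a gas started from that law within $\varepsilon$ of it at all times.

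Our results concern infinitely many particles, and the Corollary assumes independent measurements. We have not treated the correlations of a finite gas, nor the analogue of Eq.\,(\ref{C}) for class II.

\end{document}
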